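\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\bi}{{\bm{i}}}
\newcommand{\bj}{{\bm{j}}}
\newcommand{\wh}{\widehat}
\newcommand{\af}[1]{\langle #1\rangle}
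\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}

\title[Quiver Hecke algebra modules and HL categories]
{A short proof of the equivalence between quiver Hecke algebra modules and Hernandez--Leclerc categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{generalized quantum affine Schur--Weyl duality, quantum affine algebra, quiver Hecke algebra, $R$-matrix, strong duality datum}
\subjclass[2020]{17B37, 81R50}

\begin{document}

\begin{abstract}
We give a short proof of Naoi's theorem that, for a quantum affine algebra of any type and any $Q$-datum $\bQ$, the generalized quantum affine Schur--Weyl duality functor is a monoidal equivalence onto the Hernandez--Leclerc category $\cC_\bQ$.
The groups $\Hom$ and $\Ext^1$ that have to be controlled are computed by taking duals and reordering tensor factors with $R$-matrices, as in Wick's theorem.
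Affine highest weight categories, affine cellular structures and quiver varieties do not appear, and the argument applies without change to every strong duality datum.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{quiver Hecke algebras} $R(\beta)$ of Khovanov--Lauda \cite{KL09} and Rouquier \cite{Rou08} categorify one half of a quantum group.
Suppose that they are attached to a simple Lie algebra $\sg$ of type $ADE$, and let $\cR$ be the monoidal category of finite-dimensional modules over their completions $\wh{R}(\beta)$.
Its complexified Grothendieck ring is the coordinate ring of a maximal unipotent group of type $\sg$.
Hernandez and Leclerc \cite{HL15} obtained the same ring from a category $\cC_Q$ of finite-dimensional modules over the untwisted quantum affine algebra of $\sg$, where $Q$ is a Dynkin quiver.

Kang, Kashiwara and Kim \cite{KKK18,KKK15} explained this coincidence by an exact monoidal functor $\cF\colon\cR\to\cC_Q$, the \textit{generalized quantum affine Schur--Weyl duality functor}, which matches the simple modules of the two categories.
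It is given by tensoring with bimodules $\wh{W}^{\otimes\beta}$, built from the affinizations of a family $\{L_i\}$ of fundamental modules.
Their results were carried over to all quantum affine algebras $U=U_q'(\fg)$ in \cite{KKKO16,KO19,OS19}.
In that generality the quiver is replaced by a $Q$-datum $\bQ$ in the sense of Fujita--Oh \cite{FO21}, and $\cF\colon\cR\to\cC_\bQ$ was conjectured to be an equivalence (\cite[Conjecture 5.7]{KKKO16}, \cite[Conjecture 6.11]{KO19}).

Fujita \cite{Fuj22,Fuj20} proved the equivalence in untwisted $ADE$ types by means of quiver varieties, and Naoi \cite{Nao21} proved it in all types.
Naoi compares the affine cellular structures of $\wh{R}(\beta)$ and of quotients of the modified quantum affine algebra.
He deduces that $U$ has dense image in the endomorphism algebra of $\wh{W}^{\otimes\beta}$ over $\wh{R}(\beta)$, and that the finitely generated modules over this endomorphism algebra form an affine highest weight category.
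Having identified the partial orders and the standard modules on the two sides, he concludes by Fujita's criterion \cite{Fuj18}, which comes from tilting theory.

In this paper we prove Naoi's theorem without any of these structures (Theorem \ref{Thm:main}).
The proof works for every \textit{strong duality datum} $\{L_i\}$ in the sense of Kashiwara--Kim--Oh--Park \cite{KKOP24}, so the $L_i$ need not be fundamental.
We are not aware of an earlier proof in this generality.
Besides standard facts on the two kinds of algebras, we quote three things:
that $\cF$ is exact, monoidal and matches simple modules;
the orders of the poles of the $R$-matrices between the $L_i$ and their iterated duals;
and the block decomposition of the category of finite-dimensional $U$-modules.
Results of all three kinds are also inputs of \cite{Nao21}.
None of them concerns the fullness of $\cF$ or the extensions inside a block.

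The strategy is to show directly that the summands of $\wh{W}^{\otimes\beta}$ behave as projective objects.
Write $\sD$ for the right dual and $H^n=\Ext^n_U(\one,-)$.
By duality, the problem is to compute $H^0$ and $H^1$ of
\[ D_{i_m}\otimes\cdots\otimes D_{i_1}\otimes L_{j_1}\otimes\cdots\otimes L_{j_l}, \]
where $D_i$ is the continuous dual of the completed affinization of $L_i$.
The $R$-matrices give exact sequences
\[ 0\to\one^{\oplus\delta_{ij}}\to D_i\otimes L_j\to L_j\otimes D_i\to0, \]
with which we move every $D_i$ to the right.
Once this is done, $H^0$ and $H^1$ vanish unless no factor is left.
Indeed, the last factor can be carried once around the tensor product.
This preserves $H^n$ and shifts the spectral parameter of that factor, so by repeating it we reach a generic parameter, where the vanishing is easy.
It follows that $H^1$ of the original product is zero, and that $\dim H^0$ counts the permutations carrying $(j_1,\ldots,j_l)$ to $(i_1,\ldots,i_m)$.
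The basis theorem for quiver Hecke algebras gives the same number, and the equivalence follows formally.

The above sequence is a categorical form of Kashiwara's boson relation \cite{Kas91}.
That relation was found in the quantum Grothendieck ring by Hernandez--Leclerc \cite{HL15}, and was categorified on the quiver Hecke side by Kang--Kashiwara \cite{KK12} and Qunell \cite{Qun25}.
Our count imitates the usual computation of the bilinear form on $U_q^+(\sg)$ from this relation (see \cite[Section 2]{Qun25}).
Carrying a factor around a tensor product by $R$-matrices is familiar from the quantum Knizhnik--Zamolodchikov equations \cite{FR92}.

Sections \ref{Sec:QAA} and \ref{Sec:QHA} contain what we need on quantum affine algebras and on quiver Hecke algebras, and Section \ref{Sec:SW} states the known properties of $\cF$.
In Subsection \ref{Sub:main} we derive the main theorem from a key proposition, which is proved in Subsection \ref{Sub:proof}.

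\medskip
\noindent\textbf{Convention.}
The base field $\bk$ is the algebraic closure of $\mathbb{C}(q)$; note that it is uncountable.
We write $\otimes$ for $\otimes_\bk$ and $B^*$ for $\Hom_\bk(B,\bk)$.
A cohomological degree $n$ is always $0$ or $1$, and $\Ext_U^n$ is taken in the category of all $U$-modules.

\section{Quantum affine algebras}\label{Sec:QAA}

\subsection{Finite-dimensional modules and duals}

Let $\fg$ be an untwisted or twisted affine Kac--Moody algebra with index set $I\ni0$, and let $U=U_q'(\fg)$ be the quantum affine algebra without the degree operator.
It is a finitely presented Hopf algebra, generated by $e_\nu,f_\nu$ ($\nu\in I$) and the elements $q^h$.
Let $\cC$ be the category of finite-dimensional integrable $U$-modules, and $\one$ the trivial module.
The $q^h$ act semisimply on every finite-dimensional $U$-module (apply \cite[Proposition 2.3]{Jan96} to each $\nu\in I$).
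Hence $\cC$ is closed under extensions in the category of all $U$-modules.
For any $U$-module $Y$, set
\[ H^n(Y)=\Ext_U^n(\one,Y). \]

\begin{Lem}\label{Lem:H}
{\normalfont(i)} We have $H^0(\one)=\bk$ and $H^1(\one)=0$.\\
{\normalfont(ii)} There are finite matrices $d^0,d^1$ with entries in $U$ such that, functorially in $Y$, the spaces $H^0(Y)$ and $H^1(Y)$ are the cohomology at $Y$ and at $Y^{\oplus b}$ of the complex
\begin{equation}\label{eq:complex}
 0\to Y\xrightarrow{\ d^0\ }Y^{\oplus b}\xrightarrow{\ d^1\ }Y^{\oplus b'}.
\end{equation}
In particular, $H^0$ and $H^1$ commute with direct limits.
\end{Lem}

\begin{proof}
A self-extension of $\one$ lies in $\cC$ and has only the weight $0$. Thus $e_\nu$ and $f_\nu$ kill it and it splits, which proves (i).
A presentation of $U$ with $b$ generators and $b'$ relations gives an exact sequence $U^{\oplus b'}\to U^{\oplus b}\to U\to\one\to0$ of left modules.
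Applying $\Hom_U(-,Y)$ gives (ii).
\end{proof}

For $X\in\cC$, let $\sD X$ be its right dual, that is, $X^*$ with $U$ acting through the inverse of the antipode.
The canonical maps $X\otimes\sD X\to\one$ and $\one\to\sD X\otimes X$ are $U$-linear, and $\sD(X\otimes X')\cong\sD X'\otimes\sD X$.
For all $U$-modules $Y,Z$ we have
\begin{equation}\label{eq:adj}
\begin{aligned}
 \Hom_U(X\otimes Y,Z)&\cong\Hom_U(Y,\sD X\otimes Z),\\
 \Hom_U(Y\otimes\sD X,Z)&\cong\Hom_U(Y,Z\otimes X).
\end{aligned}
\end{equation}
These are adjunctions between exact functors, so they also hold for $\Ext_U^1$.
Taking $Y=\one$, we obtain isomorphisms, natural in $X$ and $Z$,
\begin{gather}
 \Ext_U^n(X,Z)\cong H^n(\sD X\otimes Z),\label{eq:ExtH}\\
 H^n(Z\otimes X)\cong\Ext_U^n(\sD X,Z)\cong H^n(\sD^2X\otimes Z).\label{eq:rotate}
\end{gather}

\subsection{Affinizations}

For $X\in\cC$ and a $\bk[z^{\pm1}]$-module $B$, let $X\af{B}$ be the $U$-module $X\otimes B$ on which $e_\nu$, $f_\nu$, $q^h$ act as
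$e_\nu\otimes z^{\delta_{\nu0}}$, $f_\nu\otimes z^{-\delta_{\nu0}}$, $q^h\otimes1$.
For $a\in\bk^\times$ and $B=\bk[z^{\pm1}]/(z-a)$, this is the spectral shift $X_a$.
The antipode preserves the grading of $U$ with $\deg e_\nu=\delta_{\nu0}=-\deg f_\nu$, so for finite-dimensional $B$ there is a natural isomorphism
\begin{equation}\label{eq:dualaff}
 \sD(X\af{B})\cong(\sD X)\af{B^*}.
\end{equation}
Moreover, there is $p\in\bk^\times$, not a root of unity, such that
\begin{equation}\label{eq:doubledual}
 \sD^2X\cong X_p\quad\text{for all }X\in\cC
\end{equation}
(see \cite[Appendix A]{AK97}).
We set
\[ w=z-1,\qquad\bO=\bk[[w]],\qquad\bK=\bk(\!(w)\!). \]

\subsection{$R$-matrices}

Let $X,Y\in\cC$ be simple, with highest weight vectors $x,y$.
The \textit{normalized $R$-matrix} is the unique $U\otimes\bk(z)$-linear isomorphism
\[ R\colon X\af{\bk(z)}\otimes Y\to Y\otimes X\af{\bk(z)} \]
sending $x\otimes y$ to $y\otimes x$ (\cite[\S8]{Kas02}).
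Let $s,t\in\Z_{\geq0}$ be the orders of the poles of $R$ and $R^{-1}$ at $z=1$, and set $\fd(X,Y)=s+t$.
One has
\[ \fd(X,Y)=\fd(Y,X)=\fd(\sD X,\sD Y)=\fd(X_a,Y_a)\qquad(a\in\bk^\times), \]
and $\fd(X,Y_a)=0$ for all but finitely many $a$.
In particular, the sum
\[ \Lambda^\infty(X,Y)=\sum_{k\in\Z}(-1)^k\,\fd(X,\sD^kY) \]
is finite.
These are the invariants $\fd$ and $\Lambda^\infty$ of \cite[Section 3]{KKOP20}; see Propositions 3.16 and 3.22 there.
A simple module $Y$ is called \textit{real} if $Y\otimes Y$ is simple.
Part (ii) of the next lemma is a variant of \cite[Proposition 4.7]{KKOP20}.

\begin{Lem}\label{Lem:exchange}
Let $X,Y\in\cC$ be simple.\\
{\normalfont(i)} If $\fd(X,Y)=0$, then $X\af{B}\otimes Y\cong Y\otimes X\af{B}$ for every $\bO$-module $B$. In particular, $X\otimes Y\cong Y\otimes X$.\\
{\normalfont(ii)} If $Y$ is real, $X=\sD Y$ and $\fd(X,Y)=1$, then there is an exact sequence
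\[ 0\to\one\to X\af{\bK/\bO}\otimes Y\to Y\otimes X\af{\bK/\bO}\to0. \]
\end{Lem}

\begin{proof}
Put $A=X\af{\bO}\otimes Y$ and $A'=Y\otimes X\af{\bO}$.
The maps $r=w^sR\colon A\to A'$ and $r'=w^tR^{-1}\colon A'\to A$ are $U\otimes\bO$-linear and nonzero modulo $w$, and both of their composites are multiplication by $w^{\fd(X,Y)}$.
In case (i), $r$ is an isomorphism, and we apply $-\otimes_\bO B$.

In case (ii), consider the map $r\otimes_\bO\bK/\bO$.
It is surjective since $r$ is invertible over $\bK$, and its kernel is
\[ r^{-1}(A')/A=w^{-1}r'(A')/A\cong r'(A')/wA. \]
This is the image of the nonzero map $\bar{r}'\colon Y\otimes\sD Y\to\sD Y\otimes Y$ induced by $r'$ modulo $w$.
By (\ref{eq:adj}) and the simplicity of $Y\otimes Y$,
\[ \Hom_U(Y\otimes\sD Y,\sD Y\otimes Y)\cong\Hom_U(Y\otimes Y,Y\otimes Y)=\bk. \]
Hence $\bar{r}'$ is a nonzero multiple of the composite $Y\otimes\sD Y\to\one\to\sD Y\otimes Y$, and its image is $\one$.
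\end{proof}

The block decomposition of $\cC$ is due to Etingof--Moura \cite{EM03} and Chari--Moura \cite{CM05} in untwisted types.
We need only the fact that different blocks admit no extensions, in the following form, which is valid in all types.

\begin{Thm}[\cite{KKOP22}]\label{Thm:block}
If $X,Y\in\cC$ are simple and $\Ext_U^1(X,Y)\neq0$, then $\Lambda^\infty(X,Z)=\Lambda^\infty(Y,Z)$ for every simple $Z\in\cC$.
\end{Thm}

\begin{Lem}\label{Lem:generic}
Let $X\in\cC$, and let $V\in\cC$ be simple with $\Lambda^\infty(V,V)\neq0$.
Then $H^0(X\otimes V_a)=H^1(X\otimes V_a)=0$ for all but finitely many $a\in\bk^\times$.
\end{Lem}

\begin{proof}
For $Y=X\otimes V_a$, the maps in (\ref{eq:complex}) are matrices of fixed size whose entries are Laurent polynomials in $a$.
The asserted vanishing means that $\rank d^0\geq\dim Y$ and $\rank d^1\geq(b-1)\dim Y$.
This is a Zariski open condition on $a$, so it suffices to find one $a$ satisfying it.

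Since $\bk$ is uncountable, we can choose $a$ such that $\fd(S,\sD^kV_a)=0$ for all $k\in\Z$ and all composition factors $S$ of $X$.
For $Z=\sD V_a$ we then have $\Lambda^\infty(S,Z)=0$, whereas $\Lambda^\infty(Z,Z)=\Lambda^\infty(V,V)\neq0$.
Thus $Z\not\cong S$, and $\Ext_U^1(Z,S)=0$ by Theorem \ref{Thm:block}.
By (\ref{eq:rotate}), $H^n(X\otimes V_a)\cong\Ext_U^n(Z,X)=0$.
\end{proof}

\section{Quiver Hecke algebras}\label{Sec:QHA}

\subsection{Symmetric quiver Hecke algebras}

Let $\sg$ be a simple Lie algebra of type $ADE$, with Cartan matrix $(a_{ij})_{i,j\in J}$ and simple roots $\alpha_i$.
A \textit{word} is a sequence $\bi=(i_1,\ldots,i_m)\in J^m$ with $m\geq0$, and its \textit{weight} is $\beta=\alpha_{i_1}+\cdots+\alpha_{i_m}$.
Let $J^\beta$ be the set of words of weight $\beta$.

Let $R(\beta)$ be the quiver Hecke algebra \cite{KL09,Rou08} with parameters $Q_{ij}(u,v)=Q_{ji}(v,u)\in\bk^\times(u-v)^{-a_{ij}}$ ($i\neq j$).
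Its generators are denoted by $e(\bi)$ ($\bi\in J^\beta$), $x_1,\ldots,x_m$ and $\tau_1,\ldots,\tau_{m-1}$.
Let $\wh{R}(\beta)$ be its completion along the grading, and set
\[ \cR=\bigoplus_\beta\wh{R}(\beta)\text{-}\mathrm{mod}_{\mathrm{fd}}. \]
The summand indexed by $\beta$ consists of the finite-dimensional $R(\beta)$-modules on which the $x_k$ are nilpotent.
We let $e(\bi)$ act on it by zero if $\bi\notin J^\beta$.
The category $\cR$ is monoidal under the convolution product $\circ$.

We use two facts. The first is the basis theorem \cite{KL09,Rou08}.
It says that $\wh{R}(\beta)$ is a free right module over
\[ \wh{\bP}_\beta=\bigoplus_{\bi\in J^\beta}\bk[[x_1,\ldots,x_m]]e(\bi), \]
with a basis $\{\tau_\sigma\}_{\sigma\in\mathfrak{S}_m}$ such that $\tau_\sigma e(\bi)=e(\sigma\bi)\tau_\sigma$.
The second concerns the duality $M\mapsto M^*$ of $\cR$ defined by the anti-involution fixing the generators.
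By \cite[Theorem 2.2]{LV11},
\begin{equation}\label{eq:LV}
 (M\circ M')^*\cong M'^*\circ M^*.
\end{equation}

\subsection{Truncated projective modules}

For $\bi\in J^\beta$ and $N\geq1$, set
\[ P_N(\bi)=\wh{R}(\beta)\otimes_{\wh{\bP}_\beta}\Big(\bk[[x_1,\ldots,x_m]]e(\bi)\big/(x_1^N,\ldots,x_m^N)\Big)\in\cR. \]
These modules form an inverse system in $N$.
A homomorphism $P_N(\bi)\to M$ is the same as a vector of $e(\bi)M$ killed by all $x_k^N$, so
\begin{equation}\label{eq:represent}
 \varinjlim_N\Hom_\cR(P_N(\bi),M)=e(\bi)M\qquad(M\in\cR).
\end{equation}
For a word $\bj$ of length $l$, the module $P_1(\bj)$ is the convolution product of the one-dimensional modules $P_1(j_1),\ldots,P_1(j_l)$.
By the basis theorem,
\begin{equation}\label{eq:count}
 \dim e(\bi)P_1(\bj)=\#\{\sigma\in\mathfrak{S}_l\mid\sigma\bj=\bi\}.
\end{equation}

\begin{Lem}\label{Lem:embed}
Every $M\in\cR$ embeds in a module having a finite filtration whose successive quotients are of the form $P_1(\bj)$.
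\end{Lem}

\begin{proof}
By (\ref{eq:represent}), $M^*$ is a quotient of a finite direct sum $P$ of modules $P_N(\bj)$.
By the basis theorem, $P$ has a filtration of the required kind.
So does $P^*\supseteq M$, since $P_1(j_1,\ldots,j_l)^*\cong P_1(j_l,\ldots,j_1)$ by (\ref{eq:LV}).
\end{proof}

\section{Generalized quantum affine Schur--Weyl duality}\label{Sec:SW}

\subsection{Strong duality data and the functor}

\begin{Def}[{\cite[Definition 4.7]{KKOP24}}]
A \textit{strong duality datum} of type $\sg$ is a family $\cD=\{L_i\}_{i\in J}$ of real simple modules in $\cC$ such that, for $i,j\in J$ and $k\in\Z$,
\begin{equation}\label{eq:strong}
 \fd(L_i,\sD^kL_j)=\begin{cases}-a_{ij}&\text{if $i\neq j$ and $k=0$},\\ 1&\text{if $i=j$ and $k=\pm1$},\\ 0&\text{otherwise}.\end{cases}
\end{equation}
\end{Def}

Fix such a datum.
For a word $\bi$, let $\wh{W}_\bi$ be the completed tensor product of $L_{i_1}\af{\bO},\ldots,L_{i_m}\af{\bO}$, and set $\wh{W}^{\otimes\beta}=\bigoplus_{\bi\in J^\beta}\wh{W}_\bi$.
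For a suitable choice of the parameters $Q_{ij}$, this is a $(U,\wh{R}(\beta))$-bimodule \cite[Section 3]{KKK18}.
The idempotent $e(\bi)$ acts as the projection to $\wh{W}_\bi$, and $x_k$ acts as $w$ on the $k$-th factor.
(One may use another uniformizer of $\bO$ in place of $w$; this changes nothing below.)
We shall not need the action of the $\tau_k$.
The generalized quantum affine Schur--Weyl duality functor is
\[ \cF\colon\cR\to\cC,\qquad\cF(M)=\wh{W}^{\otimes\beta}\otimes_{\wh{R}(\beta)}M\quad\text{for an $\wh{R}(\beta)$-module $M$}. \]
It is immediate from the definitions that, as inverse systems in $N$,
\begin{equation}\label{eq:FP}
 \cF(P_N(\bi))\cong L_{i_1}\af{\bO/w^N\bO}\otimes\cdots\otimes L_{i_m}\af{\bO/w^N\bO}.
\end{equation}

\begin{Thm}[{\cite[Section 3]{KKK18}, \cite[Section 4]{KKOP24}}]\label{Thm:F}
The functor $\cF$ is exact and monoidal, and it sends simple modules to simple modules.
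\end{Thm}

Being exact and killing no nonzero object, $\cF$ is faithful.
Let $\cC_\cD$ be the full subcategory of $\cC$ consisting of the modules all of whose composition factors are of the form $\cF(S)$ with $S\in\cR$ simple.

\subsection{$Q$-data}

A $Q$-datum $\bQ$ for $\fg$ determines a simple Lie algebra $\sg$ of type $ADE$ and a fundamental module $V_\bQ(\alpha)\in\cC$ for each positive root $\alpha$ of $\sg$; see \cite{FO21}, \cite[Section 6]{KKOP24} or \cite[Section 5]{Nao21}.
The \textit{Hernandez--Leclerc category} $\cC_\bQ$ is the full subcategory of $\cC$ consisting of the modules whose composition factors have $\ell$-highest weights in the monoid generated by those of the $V_\bQ(\alpha)$.
The duality functor associated with $\bQ$ is the functor $\cF$ built from $\cD_\bQ=\{V_\bQ(\alpha_i)\}_{i\in J}$.
The combinatorics of $\bQ$ enters our proof only through the following known results.

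\begin{Thm}\label{Thm:Q}
Let $\bQ$ be a $Q$-datum for an affine Kac--Moody algebra of any type.\\
{\normalfont(i) (\cite[Section 6]{KKOP24})} The family $\cD_\bQ$ is a strong duality datum of type $\sg$.\\
{\normalfont(ii) (\cite{KKK15,KKKO16,KO19,OS19})} The functor $\cF$ induces a bijection between the isomorphism classes of simple objects of $\cR$ and those of $\cC_\bQ$. Hence $\cC_{\cD_\bQ}=\cC_\bQ$.
\end{Thm}

Since duals of fundamental modules are fundamental, (i) is a numerical statement on the denominators of the $R$-matrices between fundamental modules.
The papers \cite{KKOP22,KKOP24} appeared as preprints in 2020, before \cite{Nao21}.

\section{Projectivity of $\wh{W}^{\otimes\beta}$}

\subsection{Main theorem and corollary}\label{Sub:main}

Let $\cD=\{L_i\}_{i\in J}$ be a strong duality datum.
For a word $\bi$ and $M\in\cR$, set
\[ G^n_\bi(M)=\varinjlim_N\Ext_U^n\big(\cF(P_N(\bi)),\cF(M)\big). \]
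By (\ref{eq:represent}), the faithful functor $\cF$ induces a natural injection
\[ \eta_{\bi,M}\colon e(\bi)M=\varinjlim_N\Hom_\cR(P_N(\bi),M)\hookrightarrow G^0_\bi(M). \]
Here is the key proposition. Note that $\bi$ and $M$ may have different weights.

\begin{Prop}\label{Prop:key}
For every word $\bi$ and every $M\in\cR$, the map $\eta_{\bi,M}$ is bijective and $G^1_\bi(M)=0$.
\end{Prop}

The main theorem follows from it by the usual argument with projective generators.

\begin{Thm}\label{Thm:main}
For every strong duality datum $\cD$, the functor $\cF\colon\cR\to\cC_\cD$ is an equivalence of monoidal categories.
In particular, for every affine type and every $Q$-datum $\bQ$, so is
\[ \cF\colon\bigoplus_\beta\wh{R}(\beta)\text{-}\mathrm{mod}_{\mathrm{fd}}\to\cC_\bQ. \]
\end{Thm}

\begin{proof}
By Theorems \ref{Thm:F} and \ref{Thm:Q}, it remains to show that $\cF\colon\cR\to\cC_\cD$ is full and essentially surjective.
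Let $M,M'\in\cR$.
Choose finitely many generators $v_t\in e(\bi_t)M$ of $M$, and put $P_N=\bigoplus_tP_N(\bi_t)$.
For large $N$, the $v_t$ define compatible surjections $\pi_N\colon P_N\to M$.

Let $f\colon\cF(M)\to\cF(M')$ be a homomorphism.
Since the maps $\eta_{\bi_t,M'}$ are surjective, for large $N$ there is $g\colon P_N\to M'$ with $f\circ\cF(\pi_N)=\cF(g)$.
By faithfulness $g$ kills $\Ker\pi_N$, so $g=h\circ\pi_N$ for some $h\colon M\to M'$.
As $\cF(\pi_N)$ is surjective, $f=\cF(h)$. Thus $\cF$ is full.

Next let $0\to\cF(M')\to E\to\cF(M)\to0$ be an exact sequence.
Since $G^1_{\bi_t}(M')=0$, its pullback along $\cF(\pi_N)$ splits for large $N$; that is, $\cF(\pi_N)$ lifts to $E$.
We obtain a surjection $\cF(M'\oplus P_N)\to E$ whose kernel is isomorphic to $\cF(\Ker\pi_N)$.
By fullness, $E$ is the cokernel of $\cF(u)$ for some $u\colon\Ker\pi_N\to M'\oplus P_N$, and so $E\cong\cF(\operatorname{Coker}u)$.
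Hence the essential image of $\cF$ is closed under extensions.
It contains the simple objects of $\cC_\cD$, so it is all of $\cC_\cD$.
\end{proof}

The next statement includes the equivalences between Hernandez--Leclerc categories of different affine types obtained in \cite{Nao21}.

\begin{Cor}
If $\cD$ and $\cD'$ are strong duality data of the same type $\sg$, possibly for different quantum affine algebras, then $\cC_\cD$ and $\cC_{\cD'}$ are equivalent as monoidal categories.
\end{Cor}

\begin{proof}
The two families of parameters $Q_{ij}$ differ by nonzero scalars.
Multiplying each $\tau_ke(\bi)$ by a suitable scalar depending only on $(i_k,i_{k+1})$ identifies the two families of quiver Hecke algebras, compatibly with convolution.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:key}}\label{Sub:proof}

We begin with the tensor products in which the duals stand on the right.

\begin{Lem}\label{Lem:ordered}
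Let $Y=\sD^{c_1}L_{j_1}\otimes\cdots\otimes\sD^{c_l}L_{j_l}$, where $l\geq1$ and $c_1\leq\cdots\leq c_l$ are integers.
Then $H^0(Y)=H^1(Y)=0$.
\end{Lem}

\begin{proof}
Write $Y=X\otimes V$, where $V=\sD^{c_l}L_{j_l}$ is the last factor.
For $k\geq1$ and $t<l$ we have $2k+c_l-c_t\geq2$, so $\fd(\sD^{2k}V,\sD^{c_t}L_{j_t})=0$ by (\ref{eq:strong}).
Hence $\sD^{2k}V\otimes X\cong X\otimes\sD^{2k}V$ by Lemma \ref{Lem:exchange} (i).
Together with (\ref{eq:rotate}), this gives
\[ H^n(X\otimes\sD^{2k-2}V)\cong H^n(\sD^{2k}V\otimes X)\cong H^n(X\otimes\sD^{2k}V). \]
By (\ref{eq:doubledual}), it follows that $H^n(Y)\cong H^n(X\otimes V_{p^k})$ for all $k\geq0$.
The $p^k$ are distinct, and $\Lambda^\infty(V,V)=-2$ by (\ref{eq:strong}).
Therefore this space is zero by Lemma \ref{Lem:generic}.
\end{proof}

For $i\in J$, set
\[ D_i=(\sD L_i)\af{\bK/\bO}=\bigcup_N\,(\sD L_i)\af{w^{-N}\bO/\bO}. \]
The $N$-th term of this union is an iterated extension of $N$ copies of $\sD L_i$.
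The residue pairing identifies $w^{-N}\bO/\bO$ with $(\bO/w^N\bO)^*$, so (\ref{eq:dualaff}) gives
\begin{equation}\label{eq:D}
 D_i\cong\varinjlim_N\sD\big(L_i\af{\bO/w^N\bO}\big).
\end{equation}
Since $\fd(\sD L_i,L_j)=\delta_{ij}$ by (\ref{eq:strong}), Lemma \ref{Lem:exchange} gives exact sequences
\begin{equation}\label{eq:boson}
 0\to\one^{\oplus\delta_{ij}}\to D_i\otimes L_j\to L_j\otimes D_i\to0\qquad(i,j\in J).
\end{equation}

By a \textit{monomial} we mean a tensor product of a finite sequence of modules $L_i$ and $D_i$ ($i\in J$), in any order.
A \textit{contraction} of a monomial is a partition of its factors into pairs, each consisting of a factor $D_i$ and a factor $L_i$ with the same index $i$, the former standing somewhere to the left of the latter.
Let $c(Y)$ be the number of contractions of $Y$. For the empty monomial, $c(\one)=1$.

\begin{Lem}\label{Lem:Wick}
For every monomial $Y$, we have $\dim H^0(Y)=c(Y)$ and $H^1(Y)=0$.
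\end{Lem}

\begin{proof}
We use induction on the number of pairs of factors in which some $D_i$ stands to the left of some $L_j$.

Suppose that there is no such pair.
If $Y$ is empty, the assertion is Lemma \ref{Lem:H} (i).
Otherwise $c(Y)=0$.
Let $Y_0$ be obtained from $Y$ by replacing each $D_i$ with $\sD L_i$.
Then $Y$ is an increasing union of iterated extensions of copies of $Y_0$, and $H^n(Y_0)=0$ by Lemma \ref{Lem:ordered}.
Hence $H^n(Y)=0$ by Lemma \ref{Lem:H} (ii).

In the remaining case we can write $Y=Y_1\otimes D_i\otimes L_j\otimes Y_2$.
The induction hypothesis applies to
\[ Y'=Y_1\otimes Y_2\qquad\text{and}\qquad Y''=Y_1\otimes L_j\otimes D_i\otimes Y_2, \]
and (\ref{eq:boson}) gives an exact sequence $0\to(Y')^{\oplus\delta_{ij}}\to Y\to Y''\to0$.
As $H^1(Y')=H^1(Y'')=0$, the long exact sequence shows that $H^1(Y)=0$ and
\[ \dim H^0(Y)=\delta_{ij}\,c(Y')+c(Y''). \]
The first term counts the contractions of $Y$ in which the two displayed factors are paired with each other, and the second counts the others.
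The sum is therefore $c(Y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:key}]
Fix $\bi=(i_1,\ldots,i_m)$. Write $G^n=G^n_\bi$, and let $C(M)$ be the cokernel of the injection $\eta_{\bi,M}$.
We must show that $C$ and $G^1$ vanish.

First let $M=P_1(\bj)$ with $\bj=(j_1,\ldots,j_l)$.
By (\ref{eq:FP}), (\ref{eq:ExtH}), (\ref{eq:D}) and Lemma \ref{Lem:H} (ii),
\[ G^n(M)\cong H^n(D_{i_m}\otimes\cdots\otimes D_{i_1}\otimes L_{j_1}\otimes\cdots\otimes L_{j_l}). \]
The contractions of this monomial correspond to the permutations carrying $\bj$ to $\bi$.
By Lemma \ref{Lem:Wick} and (\ref{eq:count}), we get $G^1(M)=0$ and $\dim G^0(M)=\dim e(\bi)M$, so $C(M)=0$.

Now let $0\to M'\to M\to M''\to0$ be exact in $\cR$.
Since $\cF$ and direct limits are exact, we have a long exact sequence for $G^0$ and $G^1$.
Through $\eta$, it contains the exact sequence $0\to e(\bi)M'\to e(\bi)M\to e(\bi)M''\to0$ as a subcomplex.
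Hence the quotient complex
\begin{equation}\label{eq:long}
 0\to C(M')\to C(M)\to C(M'')\to G^1(M')\to G^1(M)\to G^1(M'')
\end{equation}
is exact.
In particular, $C$ and $G^1$ vanish on every module having a finite filtration with successive quotients of the form $P_1(\bj)$.

By Lemma \ref{Lem:embed}, an arbitrary $M\in\cR$ embeds in such a module $T$.
Apply (\ref{eq:long}) to $0\to M\to T\to T/M\to0$.
It shows first that $C(M)\subseteq C(T)=0$.
Since $M$ was arbitrary, we also have $C(T/M)=0$, and therefore $G^1(M)\subseteq G^1(T)=0$.
\end{proof}

\end{document}
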